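\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\sgn}{\mathop{\rm sgn}}
\renewcommand{\Re}{\mathop{\rm Re}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\title{A short proof of the convergence of the random rewards schema}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dombry and Guillotin-Plantard proved that the sum of a growing number of independent random walks in random scenery converges, in the space of continuous functions, to a stable self-similar process with stationary increments. We give a short proof of their theorem, based on two Hilbert space arguments. The local times converge strongly in $L^2$ because they converge weakly and their norms converge. Tightness follows from a Gaussian averaging of characteristic functions, with no truncation of the scenery and no distinction between values of the stability index. All estimates are uniform in the number of walkers, so the functional limit theorem of Kesten and Spitzer is obtained at the same time.
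\end{abstract}

\section{Introduction}
\subsection{Motivations}
Kesten and Spitzer \cite{KS79} showed that a recurrent random walk which collects i.i.d.\ rewards on $\bbZ$ has a self-similar scaling limit. This limit is only a mixture of stable processes. To produce a stable one, Cohen and Samorodnitsky \cite{CS06} added up the gains of many independent walkers, a model known as the {\it random rewards schema}. They treated symmetric rewards and steps of finite variance. Dombry and Guillotin-Plantard \cite[Theorem 1.2]{DG09} then proved convergence for possibly asymmetric rewards and for steps attracted to a stable law of any index $\alpha\in(1,2]$.

The proof in \cite{DG09} has three parts. The first is the convergence in law of nonlinear functionals of the local times. It is quoted from \cite{KS79}, where it is obtained by averaging over spatial blocks and estimating the spatial increments of the local times. The second is a control of the error terms, which uses the maximal local time and higher moments of the range and of the number of self-intersections. The third is tightness, which uses a truncation of the scenery and tail estimates that depend on its index. The same plan is followed by Cohen and Dombry \cite{CD09} for dependent walks, and Treszczotko \cite{Tr18} builds on the same lemmas. The functional approach of \cite{DG09b} is the closest to ours. It proves that the local times converge in law in $L^p(\bbR)$, but it still needs the spatial increment estimate of \cite{KS79}, and it yields finite-dimensional convergence only.

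Our purpose is to prove the theorem without any of these estimates, and without quoting any result from these papers. The only quantitative information we need on the walk is the size of $\bbP(S_k=0)$, and on the scenery it is the behaviour of its characteristic function at $0$. There are two main observations.
\begin{itemize}
\item Weak convergence of the local times in $L^2(\Omega\times\bbR)$ is a restatement of the invariance principle, and their squared norms are sums of return probabilities. These norms converge to the norm of the limit, so the convergence is strong (Lemma \ref{lem:strong}). This replaces the first two parts.
\item The modulus of continuity is controlled by a Hilbert norm, and the tail of a Hilbert norm is controlled by characteristic functions (Lemma \ref{lem:gauss}). This replaces the truncation.
\end{itemize}
The tools themselves are classical. The first is the Radon--Riesz property, used along a Skorokhod coupling; mean square convergence along such couplings is familiar from the study of the range, see for instance \cite{LGR91}. The second combines Kolmogorov's dyadic chaining with the Gaussian averaging used in the Minlos--Sazonov theorem. The resulting inequality is a form of the fact that Hilbert spaces have stable type \cite[Chapter 9]{LT91}. The factor-by-factor comparison of characteristic functions in Proposition \ref{pr:fdd} comes from \cite{DG09}. What is new, to our knowledge, is the way these tools are applied to this model.

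Section 1.2 contains the statements. The main theorem is proved in Section 2. In Section 3 we deduce that its limit is also the limit of sums of stable processes in random scenery.

\subsection{Model and results}
The {\it scenery} $\xi=(\xi_x)_{x\in\bbZ}$ is a family of i.i.d.\ real random variables with characteristic function $\lambda$. We assume that $k^{-1/\beta}(\xi_1+\cdots+\xi_k)$ converges in law to a strictly stable variable of index $\beta\in(0,2]$, with characteristic function $e^{-\psi}$. Thus
$$\psi(u)=\sigma^\beta|u|^\beta\Big(1-\ii\nu\tan\frac{\pi\beta}{2}\sgn u\Big)\ \mbox{ if }\beta\neq1,\qquad \psi(u)=\sigma|u|-\ii\tau u\ \mbox{ if }\beta=1.$$
The symmetry condition imposed in \cite{DG09} for $\beta=1$ is not needed. We only use that $\psi$ is continuous, that $\Re\psi\geq0$, and that $\psi(ru)=r^\beta\psi(u)$ for $r>0$.

The {\it walk} $S_k=X_1+\cdots+X_k$, with $S_0=0$, is independent of $\xi$ and has i.i.d.\ integer steps. We assume that $k^{-1/\alpha}S_k$ converges in law to a nondegenerate strictly stable variable $Z_\alpha$ of index $\alpha\in(1,2]$, whose density is denoted by $p$. We normalise the walk so that the possible values of $X_1$ generate the group $\bbZ$ (see the remark below). Periodic walks are allowed.

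Let $Y$ be the L\'evy process such that $Y_1$ has the law of $Z_\alpha$. It has a jointly continuous local time $L_t(x)$ \cite{Bo64}, characterised by $\int_0^t\phi(Y_s)\dd s=\int_\bbR\phi(x)L_t(x)\dd x$ for bounded Borel $\phi$. We write $[x]$ for the integer part and set
$$a_n=n^{1/\alpha},\qquad \eta=1-\frac1\alpha,\qquad \delta=\eta+\frac1{\alpha\beta}.$$
The {\it random walk in random scenery} is $Z_k=\xi_{S_0}+\cdots+\xi_{S_k}$, interpolated linearly between integer times. Given independent copies $(S^{(i)},\xi^{(i)})$ of $(S,\xi)$ and the corresponding processes $Z^{(i)}$, the rescaled gain of $c$ walkers is
$$G_{n,c}(t)=c^{-1/\beta}n^{-\delta}\sum_{i=1}^c Z^{(i)}_{nt},\qquad t\geq0.$$

\begin{theo}[Dombry and Guillotin-Plantard]\label{theo1}
There is a continuous process $\Gamma$ such that, for all $\theta_1,\ldots,\theta_d\in\bbR$ and $t_1,\ldots,t_d\geq0$,
\begin{equation}\label{eq:gamma}
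\bbE\exp\Big(\ii\sum_{j=1}^d\theta_j\Gamma(t_j)\Big)=\exp\Big(-\bbE\int_\bbR\psi\Big(\sum_{j=1}^d\theta_jL_{t_j}(x)\Big)\dd x\Big).
\end{equation}
For every sequence of positive integers $c_n\to\infty$, the processes $G_{n,c_n}$ converge in law to $\Gamma$ in $\cC([0,\infty))$.
\end{theo}

\noindent{\bf Remark:} Suppose that the steps generate $b\bbZ$, with $b\geq2$. Replacing $S$ by $S/b$ and $\xi_x$ by $\xi_{bx}$ leaves $Z$ unchanged and replaces $L_t(x)$ by $bL_t(bx)$. The theorem then gives the limit $b^{1-1/\beta}\Gamma$. So our normalisation, which is tacit in \cite{DG09}, loses no generality and only fixes a constant.

In \cite{DG09}, $\Gamma$ is introduced as the limit of a continuous model, and we recover this description too. Let $W$ be a two-sided L\'evy process with exponent $\psi$, independent of $Y$, and let $\Delta(t)=\int_\bbR L_t(x)\dd W(x)$. Given independent copies $\Delta^{(i)}$ of $\Delta$, put $\Gamma_c=c^{-1/\beta}\sum_{i=1}^c\Delta^{(i)}$.

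\begin{theo}[\cite{KS79}, \cite{DG09}]\label{theo2}
The process $\Delta$ has a continuous version. In $\cC([0,\infty))$, $G_{n,c}$ converges in law to $\Gamma_c$ as $n\to\infty$ for each fixed $c$, and $\Gamma_c$ converges in law to $\Gamma$ as $c\to\infty$.
\end{theo}

Besides Prokhorov's theorem and L\'evy's continuity theorem, we use two classical results on sums of i.i.d.\ variables.
\begin{itemize}
\item {\it Gnedenko's local limit theorem} \cite[Theorem 4.2.1]{IL71}. Let $x_0$ be a possible value of $X_1$, and let $h$ be the largest integer such that $X_1\in x_0+h\bbZ$ almost surely. Then, as $k\to\infty$,
$$\sup_{x\in kx_0+h\bbZ}\big|k^{1/\alpha}\bbP(S_k=x)-h\,p(k^{-1/\alpha}x)\big|\longrightarrow0.$$
\item {\it Skorokhod's invariance principle} \cite{Sk57}. The processes $(a_n^{-1}S_{[nt]})_{t\geq0}$ converge in law to $Y$ in $\cD([0,\infty))$. By the representation theorem \cite[Theorem 6.7]{Bi99}, some probability space $\Omega$ therefore carries $Y$ and copies $S^n$ of $S$ such that, almost surely,
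\begin{equation}\label{eq:coupling}
a_n^{-1}S^n_{[ns]}\longrightarrow Y_s\quad\mbox{for all but countably many }s\geq0.
\end{equation}
\end{itemize}

\section{The random rewards schema\\ Proof of Theorem \ref{theo1}}
The letter $C$ denotes finite constants which never depend on $n$ or $c$.

\subsection{Preliminaries: the local times and the scenery}
For $s\geq0$ and $y\in\bbZ$, let
$$N_s(y)=\int_0^{s+1}1_{\{S_{[r]}=y\}}\dd r,\qquad\mbox{so that}\qquad Z_s=\sum_{y\in\bbZ}N_s(y)\xi_y .$$
The rescaled local time is $\ell^n_t(x)=n^{-\eta}N_{nt}([a_nx])$, for $x\in\bbR$. With a superscript $(i)$ for the $i$-th walk,
\begin{equation}\label{eq:sum}
G_{n,c}(t)=(ca_n)^{-1/\beta}\sum_{i=1}^c\sum_{y\in\bbZ}\xi^{(i)}_y\,\ell^{n,(i)}_t(y/a_n).
\end{equation}
When a single walk is involved, we build $\ell^n$ from the copy $S^n$ in (\ref{eq:coupling}). Then $\ell^n_t$ and $L_t$ are functions on the same space $\Omega\times\bbR$. We equip it with the measure $m=\bbP\otimes{\rm d}x$ and write $\|\cdot\|_2$ for the norm of $L^2(m)$.

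\begin{lem}\label{lem:walk}
There is a constant $C$ such that, for all $0\leq s\leq t$:
\begin{enumerate}
\item[(i)] $\lim_{n\to\infty}\|\ell^n_t\|_2=\|L_t\|_2<\infty$;
\item[(ii)] $\|\ell^n_t-\ell^n_s\|_2^2\leq C(t-s)^{1+\eta}$ for all $n$;
\item[(iii)] $m(\ell^n_t\neq0)\leq C(t+1)^{1/\alpha}$ for all $n$.
\end{enumerate}
\end{lem}
\noindent{\it Proof:} Put $q_k=\bbP(S_k=0)$ and $g_k=q_0+\cdots+q_k$. Since $x_0$ and $h$ are coprime, $0\in kx_0+h\bbZ$ exactly when $h$ divides $k$. The local limit theorem thus gives $k^{1/\alpha}q_k=hp(0)1_{\{h|k\}}+o(1)$, and so
\begin{equation}\label{eq:green}
q_k\leq C(k+1)^{-1/\alpha},\qquad g_k=\big(p(0)/\eta+o(1)\big)k^\eta .
\end{equation}

(i) Let $\kappa=2p(0)/(\eta(1+\eta))$. By (\ref{eq:green}),
$$\bbE\sum_yN_k(y)^2=\sum_{0\leq i,j\leq k}q_{|i-j|}=\sum_{j=0}^k(2g_j-1)=(\kappa+o(1))k^{1+\eta}.$$
This extends to non-integer times by monotonicity. Hence $\|\ell^n_t\|_2^2=n^{-1-\eta}\,\bbE\sum_yN_{nt}(y)^2$ tends to $\kappa t^{1+\eta}$. On the other hand, the Fourier transform of $L_t$ is $u\mapsto\int_0^te^{\ii uY_r}\dd r$. Plancherel's identity and Fourier inversion give
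$$\|L_t\|_2^2=\frac1{2\pi}\int_\bbR\int_0^t\!\!\int_0^t\bbE e^{\ii u(Y_r-Y_{r'})}\dd r\dd r'\dd u=\int_0^t\!\!\int_0^t\frac{p(0)}{|r-r'|^{1/\alpha}}\dd r\dd r'=\kappa t^{1+\eta}.$$
Fubini's theorem applies because $\int_\bbR|\bbE e^{\ii u(Y_r-Y_{r'})}|\dd u=C|r-r'|^{-1/\alpha}$ and $\alpha>1$. Since $L_1$ has integral $1$, this identity also shows that $p(0)>0$.

(ii) By (\ref{eq:green}), $\bbP(S_{[r]}=S_{[r']})\leq C|r-r'|^{-1/\alpha}$. Therefore
$$\|\ell^n_t-\ell^n_s\|_2^2=n^{-1-\eta}\iint_{[ns+1,nt+1]^2}\bbP(S_{[r]}=S_{[r']})\dd r\dd r'\leq C(t-s)^{1+\eta}.$$

(iii) Let $k=[nt]+1$, and let $R_k$ be the number of sites visited up to time $k$. The Markov property at the first visit to $y$ gives $\bbE N_{2k}(y)\geq g_k\,\bbP(N_k(y)\neq0)$. Summing over $y$ yields $2k+1\geq g_k\,\bbE R_k$. By (\ref{eq:green}) and $p(0)>0$, we get $m(\ell^n_t\neq0)\leq\bbE R_k/a_n\leq C(k/n)^{1/\alpha}$. \hfill$\Box$

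\begin{lem}\label{lem:strong}
For every $t\geq0$, $\|\ell^n_t-L_t\|_2\to0$ as $n\to\infty$.
\end{lem}
\noindent{\it Proof:} Let $\phi$ be continuous with compact support. By (\ref{eq:coupling}), almost surely,
$$\int_\bbR\phi\,\ell^n_t\dd x=\int_0^{t+1/n}\!\!\int_0^1\phi\Big(\frac{S^n_{[ns]}+v}{a_n}\Big)\dd v\dd s\longrightarrow\int_0^t\phi(Y_s)\dd s=\int_\bbR\phi\,L_t\dd x,$$
and these variables are bounded by $(t+1)\sup|\phi|$. Hence $\int f\ell^n_t\dd m\to\int fL_t\dd m$ whenever $f(\omega,x)=1_B(\omega)\phi(x)$ for an event $B$. Such functions span a dense subspace of $L^2(m)$, and $\|\ell^n_t\|_2$ is bounded, so the convergence holds for all $f\in L^2(m)$. Taking $f=L_t$ and using Lemma \ref{lem:walk}(i),
$$\|\ell^n_t-L_t\|_2^2=\|\ell^n_t\|_2^2-2\int\ell^n_tL_t\dd m+\|L_t\|_2^2\longrightarrow0.\eqno\Box$$

The next lemma is standard. It is all that we need about the scenery.

\begin{lem}\label{lem:scenery}
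There are a constant $K$ and a bounded nondecreasing function $\varepsilon$ on $[0,\infty)$, with $\varepsilon(0+)=0$, such that for all $u\in\bbR$,
$$|\lambda(u)-e^{-\psi(u)}|\leq|u|^\beta\varepsilon(|u|),\qquad|1-\lambda(u)|\leq K|u|^\beta .$$
\end{lem}
\noindent{\it Proof:} By assumption, $\lambda(k^{-1/\beta}v)^k\to e^{-\psi(v)}$ uniformly on $[-1,1]$. For large $k$, the function $v\mapsto k\log\lambda(k^{-1/\beta}v)+\psi(v)$ is continuous on $[-1,1]$ and vanishes at $0$. Its exponential tends uniformly to $1$, so it tends uniformly to $0$. Choosing $k=[|u|^{-\beta}]$ and $v=k^{1/\beta}u$ gives $\log\lambda(u)+\psi(u)=o(|u|^\beta)$ as $u\to0$. We can thus take $\varepsilon(0)=0$ and $\varepsilon(r)=\sup_{0<|u|\leq r}|u|^{-\beta}|\lambda(u)-e^{-\psi(u)}|$. The second bound follows from the first, since $|1-e^{-\psi(u)}|\leq|\psi(u)|\leq C|u|^\beta$. \hfill$\Box$

\subsection{Convergence of the finite-dimensional distributions}
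Fix $\theta_1,\ldots,\theta_d\in\bbR$ and $t_1,\ldots,t_d\geq0$, and put
$$F_n=\sum_j\theta_j\ell^n_{t_j},\qquad F=\sum_j\theta_jL_{t_j},\qquad A=\int_\bbR\psi(F(x))\dd x,\qquad\Phi_c=\big(\bbE e^{-A/c}\big)^c .$$

\begin{pr}\label{pr:fdd}
The variable $A$ is integrable, $\Phi_c\to e^{-\bbE A}$ as $c\to\infty$, and
$$\lim_{n\to\infty}\ \sup_{c\geq1}\ \Big|\bbE\exp\Big(\ii\sum_j\theta_jG_{n,c}(t_j)\Big)-\Phi_c\Big|=0 .$$
\end{pr}
\noindent{\it Proof:} We know that $F_n\to F$ in $L^2(m)$ and that $m(F_n\neq0)\leq C$. Fatou's lemma along an almost everywhere convergent subsequence gives $m(F\neq0)\leq C$. H\"older's inequality $\int|f|^\beta\dd m\leq m(f\neq0)^{1-\beta/2}\|f\|_2^\beta$ then shows that
\begin{equation}\label{eq:Lbeta}
\int|F|^\beta\dd m<\infty,\qquad\int|F_n-F|^\beta\dd m\longrightarrow0 .
\end{equation}
In particular $A$ is integrable. As $\Re A\geq0$, we have $c|1-e^{-A/c}|\leq|A|$. Dominated convergence gives $c(1-\bbE e^{-A/c})\to\bbE A$, and hence $\Phi_c\to e^{-\bbE A}$.

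Next, let $u_y=(ca_n)^{-1/\beta}F_n(y/a_n)$ and $I_y=[y/a_n,(y+1)/a_n)$. Integrating first over the scenery in (\ref{eq:sum}), we find
$$\bbE\exp\Big(\ii\sum_j\theta_jG_{n,c}(t_j)\Big)=\Big(\bbE\prod_y\lambda(u_y)\Big)^c,\quad\mbox{while}\quad\Phi_c=\Big(\bbE\prod_ye^{-\frac1c\int_{I_y}\psi(F)\dd x}\Big)^c.$$
Since $F_n$ is constant on $I_y$, we have $\psi(u_y)=\frac1c\int_{I_y}\psi(F_n)\dd x$ and $|u_y|^\beta=\frac1c\int_{I_y}|F_n|^\beta\dd x$. The map $z\mapsto e^{-z}$ is $1$-Lipschitz on $\{\Re z\geq0\}$, so Lemma \ref{lem:scenery} yields
$$\Big|\lambda(u_y)-e^{-\frac1c\int_{I_y}\psi(F)\dd x}\Big|\leq\frac1c\int_{I_y}E_n\dd x,\qquad E_n=|F_n|^\beta\varepsilon\big(a_n^{-1/\beta}|F_n|\big)+|\psi(F_n)-\psi(F)|.$$
Now apply the inequality $|\prod z_j-\prod z'_j|\leq\sum|z_j-z'_j|$, valid in the closed unit disc, to the product over $y$ and then to the $c$-th power. The factors $c$ and $1/c$ cancel, and the supremum in the statement is at most $\int E_n\dd m$.

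It remains to check that $\int E_n\dd m\to0$. By (\ref{eq:Lbeta}), every subsequence has a further subsequence along which $D=\sum_n|F_n-F|^\beta$ is $m$-integrable. Along it, $F_n\to F$ and $E_n\to0$ almost everywhere, and $E_n\leq C(|F|^\beta+D)$. Dominated convergence concludes the proof. \hfill$\Box$

\subsection{Tightness}
\begin{lem}\label{lem:gauss}
Let $v_1,\ldots,v_N$ be vectors in a real inner product space, and let $V=\sum_j\xi_jv_j$. Then, for all $r>0$,
$$\bbP(\|V\|>r)\leq3Kr^{-\beta}\sum_j\|v_j\|^\beta .$$
\end{lem}
\noindent{\it Proof:} By scaling, we may take $r=1$. Let $\zeta$ be a standard Gaussian vector in the span of the $v_j$, independent of $\xi$. Computing $\bbE e^{\ii\langle\zeta,V\rangle}$ in two ways gives $\bbE e^{-\|V\|^2/2}=\bbE\prod_j\lambda(\langle\zeta,v_j\rangle)$. As $1-e^{-1/2}>1/3$, Lemma \ref{lem:scenery} implies
$$\frac13\,\bbP(\|V\|>1)\leq1-\bbE e^{-\|V\|^2/2}\leq\sum_j\bbE\big|1-\lambda(\langle\zeta,v_j\rangle)\big|\leq K\sum_j\bbE|\langle\zeta,v_j\rangle|^\beta .$$
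Finally, $\bbE|\langle\zeta,v_j\rangle|^\beta\leq\|v_j\|^\beta$ because $\beta\leq2$. \hfill$\Box$

\begin{pr}\label{pr:tight}
The family $(G_{n,c})_{n,c\geq1}$ is tight in $\cC([0,\infty))$.
\end{pr}
\noindent{\it Proof:} It suffices to prove tightness in $\cC([0,T])$ for each integer $T\geq1$. For $f\in\cC([0,T])$, let
$$\|f\|_H^2=f(0)^2+\sum_{k\geq0}2^{k\eta/2}\sum_{j=1}^{T2^k}\Big(f\big(j2^{-k}\big)-f\big((j-1)2^{-k}\big)\Big)^2 .$$
The functions with $\|f\|_H<\infty$ form an inner product space $H$, which contains the Lipschitz functions.

The balls of $H$ are relatively compact in $\cC([0,T])$. Indeed, if $\|f\|_H\leq r$, then $|f(0)|\leq r$, and the increment of $f$ over a dyadic interval of length $2^{-k}$ is at most $r2^{-k\eta/4}$ in absolute value. An interval $[s,t]$ with dyadic endpoints and $t-s\leq1$ splits into dyadic intervals, at most two of each length. Hence $|f(t)-f(s)|\leq Cr(t-s)^{\eta/4}$, and the Arzel\`a--Ascoli theorem applies.

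The function $\ell^n(x):t\mapsto\ell^n_t(x)$ is Lipschitz, and it vanishes on $[0,T]$ if $\ell^n_T(x)=0$. Lemma \ref{lem:walk}(ii) and the equality $\|\ell^n_0\|_2^2=n^{-1-\eta}$ give
$$\int\|\ell^n\|_H^2\dd m\leq1+C\sum_{k\geq0}2^{k\eta/2}\,T2^k\,2^{-k(1+\eta)}\leq C .$$
Conditionally on the walks, (\ref{eq:sum}) is a finite sum of vectors of $H$ whose coefficients are independent copies of $\xi_0$. We apply Lemma \ref{lem:gauss} and take expectations. Using $z^\beta\leq1_{\{z\neq0\}}+z^2$ for $z\geq0$, and then Lemma \ref{lem:walk}(iii), we obtain
$$\bbP(\|G_{n,c}\|_H>r)\leq\frac{3K}{r^\beta}\int\|\ell^n\|_H^\beta\dd m\leq\frac{3K}{r^\beta}\Big(m(\ell^n_T\neq0)+\int\|\ell^n\|_H^2\dd m\Big)\leq\frac C{r^\beta}.\eqno\Box$$

\noindent{\it Proof of Theorem \ref{theo1}:} Let $c_n\to\infty$. By Proposition \ref{pr:tight}, the laws of the $G_{n,c_n}$ are relatively compact. By Proposition \ref{pr:fdd}, every limit point is the law of a continuous process whose finite-dimensional characteristic functions are $e^{-\bbE A}$, which is (\ref{eq:gamma}). This proves both the existence of $\Gamma$ and the convergence. \hfill$\Box$

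\section{Sums of stable processes in random scenery\\ Proof of Theorem \ref{theo2}}
For a deterministic continuous function $f$ with compact support, the integral $\int f\dd W$ satisfies $\bbE\exp(\ii\int f\dd W)=\exp(-\int\psi(f)\dd x)$, as is seen on Riemann sums. Conditioning on $Y$, we get
$$\bbE\exp\Big(\ii\sum_j\theta_j\Gamma_c(t_j)\Big)=\big(\bbE e^{-A/c}\big)^c=\Phi_c .$$
For fixed $c$, Propositions \ref{pr:fdd} and \ref{pr:tight} therefore show that $G_{n,c}$ converges in law to a continuous process with the finite-dimensional distributions of $\Gamma_c$. The case $c=1$ gives the continuous version of $\Delta$ and the theorem of Kesten and Spitzer.

The laws of the $\Gamma_c$ lie in the closure of the tight family of Proposition \ref{pr:tight}, so they form a tight family as well. Since $\Phi_c\to e^{-\bbE A}$, they converge to the law of $\Gamma$. \hfill$\Box$

\end{document}
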